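\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\res}{\mathbf{res}}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathbb V}
\newcommand{\X}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}

\begin{document}

\title[Classification of covariant operators on a Jordan algebra]{Classification of conformally covariant differential and bi-differential operators on a simple real Jordan algebra}
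\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X$ be the conformal compactification of a simple real Jordan algebra. For all values of the parameters, we determine the differential operators on $\X\times\X$ and the bi-differential operators on $\X$ which are covariant for the scalar degenerate principal series. The former, when they exist, form a free module of rank one over the invariant operators, with an explicit generator. For the latter we give the exact dimension and a basis.
\end{abstract}

\maketitle

\section*{Introduction}

For generic weights, the \emph{Rankin--Cohen brackets} are the only bi-differential operators which are covariant under $\mathrm{SL}(2,\mathbb R)$. At certain weights, however, the bracket vanishes, and Kobayashi and Pevzner \cite{KP} showed that the space of covariant operators then has dimension two. On the conformal sphere, the generic operators were found by Ovsienko and Redou \cite{OR}, and the singular weights, where the dimension may reach three, were treated by Clerc \cite{C1} (see also \cite{CLY}). These two geometries come from Jordan algebras of rank one and two. This paper solves the classification problem in every rank.

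Let $V$ be a simple real Jordan algebra. Following Ben Sa\"id, Clerc and Koufany \cite{BCK}, let $G$ be the twofold covering of its proper conformal group, $\X$ its conformal compactification, and $\pi_{\lambda,\varepsilon}$, $(\lambda,\varepsilon)\in\C\times\{\pm\}$, the \emph{degenerate principal series} of $G$. The main result of \cite{BCK} is the construction of a differential operator $F_{\lambda,\mu}$ on $\X\times\X$, now called the \emph{source operator}, which intertwines $\pi_{\lambda,\varepsilon}\otimes\pi_{\mu,\eta}$ and $\pi_{\lambda+1,-\varepsilon}\otimes\pi_{\mu+1,-\eta}$. Writing $\res$ for the restriction to the diagonal, one obtains for $N\in\N=\{0,1,\dots\}$ a bi-differential operator
\[
B^{(N)}_{\lambda,\mu}=\res\circ F_{\lambda+N-1,\mu+N-1}\circ\dots\circ F_{\lambda,\mu}
\]
which intertwines $\pi_{\lambda,\varepsilon}\otimes\pi_{\mu,\eta}$ and $\pi_{\lambda+\mu+2N,\varepsilon\eta}$. In the holomorphic setting such operators go back to Peng and Zhang \cite{PZ}. Clerc \cite{C2} gave a Rodrigues formula for their symbols. The work closest to ours is that of Nakahama \cite[Section 8]{Na}, who located the zeros of this family for tube domains and proved a \emph{lower bound} for the number of independent covariant operators at each of them.

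We use the four types of \cite{BCK}: euclidean (I), split non-euclidean (II), non-split without complex structure (III), and complex (IV). Let $\V$ be the complexification of $V$ in types I, II, III, and $V$ itself in type IV. Throughout, $n$, $r$, $d$ are the dimension, the rank and the Peirce constant of the simple \emph{complex} algebra $\V$, so that $\frac nr=1+(r-1)\frac d2$. If $r=1$ we set $d=2$.

Our first result describes all possible source operators. Call a pair $(\lambda,\lambda')$ \emph{special} if $\frac nr-\lambda$ and $\lambda'-\frac nr$ are positive integers. For $\lambda'-\lambda\in\mathbb Z$ put
\[
\rho(\lambda,\lambda')=\begin{cases}|\lambda+\lambda'-\frac{2n}r|&\text{if $(\lambda,\lambda')$ is special},\\ |\lambda'-\lambda|&\text{otherwise}.\end{cases}
\]

\begin{mainthm}[Differential operators]\label{T1}
A non-zero differential operator on $\X\times\X$ intertwining $\pi_{\lambda,\varepsilon}\otimes\pi_{\mu,\eta}$ and $\pi_{\lambda',\varepsilon'}\otimes\pi_{\mu',\eta'}$ exists if and only if
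\begin{itemize}
\item[(i)] $k=\lambda'-\lambda$ and $l=\mu'-\mu$ are integers of the same parity;
\item[(ii)] $(\varepsilon',\eta')=((-1)^k\varepsilon,(-1)^l\eta)$ in types I and II, and $\varepsilon'\eta'=\varepsilon\eta$ in types III and IV.
\end{itemize}
Every such operator is then $D_0\circ Z$ for a unique differential operator $Z$ commuting with $\pi_{\lambda,\varepsilon}\otimes\pi_{\mu,\eta}$. Here $D_0$ is an explicit covariant operator of order
\[
r\Big(\frac{k+l}2+\max\{\rho(\lambda,\lambda'),\rho(\mu,\mu')\}\Big)
\]
(twice this number in type IV). For $k=l=1$ one has $D_0=F_{\lambda,\mu}$, with no exceptional value of $(\lambda,\mu)$.
\end{mainthm}

For the second result, let $\theta=1$ if $d$ is even and $\theta=2$ if $d$ is odd. For $s\in\C$ let $\kappa(s)=\inf\{p\in\N:\ s+p\frac d2\in\N\}$, with $\inf\emptyset=\infty$. Given $\lambda$, $\mu$ and $N$, put
\begin{gather*}
s_1=\lambda+N-\tfrac nr,\qquad s_2=\mu+N-\tfrac nr,\qquad s_3=\tfrac nr-N-\lambda-\mu,\\
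h_N(\lambda,\mu)=\max\Big\{0,\ 1+\frac{r-1-\kappa(s_1)-\kappa(s_2)-\kappa(s_3)}{\theta}\Big\}.
\end{gather*}

\begin{mainthm}[Bi-differential operators]\label{T2}
The space of bi-differential operators intertwining $\pi_{\lambda,\varepsilon}\otimes\pi_{\mu,\eta}$ and $\pi_{\nu,\varepsilon'}$ is zero unless $\varepsilon'=\varepsilon\eta$ and $\nu=\lambda+\mu+2N$ with $N\in\N$. Assume these conditions, and let $h=h_N(\lambda,\mu)$.
\begin{itemize}
\item[(i)] In types I, II and III the space has dimension exactly $h+1$. The family $B^{(N)}$ vanishes to order $h$ at $(\lambda,\mu)$, and the derivatives $\partial_\lambda^{h-j}\partial_\mu^jB^{(N)}_{\lambda,\mu}$, $0\le j\le h$, form a basis.
\item[(ii)] In type IV the space has dimension $\frac12(h+1)(h+2)$.
\end{itemize}
\end{mainthm}

In particular, $B^{(N)}_{\lambda,\mu}$ spans the space whenever it is non-zero. The largest dimension in (i) is $\lceil r/\theta\rceil+1$, and it is attained for $\lambda=\mu=\frac nr-N$ and $N\ge\frac nr$. The new point in (i) is that there are no other operators. The existence of additional operators at the zeros of the family is due to \cite{KP} for $r=1$ and to \cite{Na} in general. We reprove it because it takes only a few lines.

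The proof of Theorem~\ref{T1} works with principal symbols. Invariance determines their shape up to one integer exponent, and the crucial step is a sharp lower bound for this exponent (Lemma~\ref{div}). The statement is analogous to Opdam's description of hypergeometric shift operators \cite{Op}. For Theorem~\ref{T2} we study covariance at the origin, as in the F-method of \cite{KP}, and decompose polynomials under the structure group, as in \cite{PZ}. Covariance turns out to be \emph{equivalent} to a two-term recurrence on the partitions contained in a rectangle, which can be solved for all parameters.

Section~\ref{S1} collects the facts we need on polynomials. The operator $D_0$ is constructed in Section~\ref{S2}. The two theorems are proved for the Lie algebra in Sections~\ref{S3} and~\ref{S4}, and for the group, type by type, in Section~\ref{S5}. Section~\ref{S6} illustrates them for $V=\mathbb R^{p,q}$.

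\section{The degenerate principal series on polynomials}\label{S1}

\subsection{Background}
We refer to \cite{BCK} for this subsection. Let $P(x)$ be the quadratic representation of $V$, and $\chi$ the character of the structure group $\Str(V)$ defined by $\det(\ell x)=\chi(\ell)\det x$. The group $G$ is generated by the translations, a twofold covering $L$ of $\{\ell\in\Str(V):\chi(\ell)>0\}$, and the inversion $\imath(x)=-x^{-1}$. There is a cocycle $a(g,x)$, polynomial in $x$, which equals $1$, $\pm\chi(\ell)^{-1/2}$ and $\det x$ on these generators. In the chart $V\subset\X$,
\[
\pi_{\lambda,\varepsilon}(g)f(x)=a(g^{-1},x)^{-\lambda,\varepsilon}f(g^{-1}x),
\]
where $u^{s,+}=|u|^s$ and $u^{s,-}=\operatorname{sign}(u)|u|^s$. One has $a(g,x)^2=\chi(Dg(x))^{-1}$ and
\begin{equation}\label{hua}
\begin{split}
\det(gx-gy)&=a(g,x)^{-1}\det(x-y)\,a(g,y)^{-1},\\
P(gx-gy)&=Dg(x)\,P(x-y)\,{}^tDg(y).
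\end{split}
\end{equation}
The second identity is checked on generators, the case of $\imath$ being \cite[Lemma X.4.4]{FK}. Transposes and the operators $p(\partial)$ are taken with respect to the trace form $(x,y)$.

The derived representation $d\pi_\lambda$ of $\g=\mathfrak n\oplus\mathfrak l\oplus\bar{\mathfrak n}$ is independent of $\varepsilon$. The algebra $\mathfrak n$ acts by the derivatives $\partial_v$, $v\in V$, and $\bar{\mathfrak n}$ by the operators
\[
Y_v^\lambda=\partial_{P(x)v}+\lambda v^*,\qquad v^*(x)=(v,x).
\]
Let $\cD(\lambda,\mu;\lambda',\mu')$ be the space of differential operators on $V\times V$ with smooth coefficients which intertwine $d(\pi_\lambda\otimes\pi_\mu)$ and $d(\pi_{\lambda'}\otimes\pi_{\mu'})$, and put $\cZ(\lambda,\mu)=\cD(\lambda,\mu;\lambda,\mu)$. Similarly, let $\cB(\lambda,\mu;\nu)$ be the space of bi-differential operators intertwining $d(\pi_\lambda\otimes\pi_\mu)$ and $d\pi_\nu$.

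By translation invariance, the elements of $\cB$ have constant coefficients, and the coefficients of an element of $\cD$ depend only on $x-y$. The latter are smooth and, by covariance under dilations, homogeneous. Hence they are polynomials. All these operators thus extend holomorphically, and in types I, II, III the spaces $\cD$ and $\cB$ depend only on $\V$. Therefore, \emph{until the end of Section~\ref{S4} we assume that $V$ is euclidean}. We write $\Delta$ for its determinant, $\Omega$ for its symmetric cone, and $L_0$ for the identity component of $L$.

\subsection{Decomposition of the space of polynomials}
A partition $\m=(m_1\ge\dots\ge m_r\ge0)$ is identified with its set of \emph{boxes} $\{(i,j):0\le i<r,\ 0\le j<m_{i+1}\}$. Boxes are ordered coordinatewise. Put
\[
z(i,j)=j-i\tfrac d2,\qquad (\lambda)_\m=\prod_{b\in\m}(\lambda+z(b)),
\]
and let $(\lambda)_m=\lambda(\lambda+1)\cdots(\lambda+m-1)$ for $m\in\N$. Fix a Jordan frame, with principal minors $\Delta_1,\dots,\Delta_r=\Delta$, and let $\Delta_\m=\Delta_1^{m_1-m_2}\cdots\Delta_r^{m_r}$. We shall use four known facts about the space $\cP$ of complex polynomials on $V$.

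\smallskip
(P1) One has $\cP=\bigoplus_\m\cP_\m$, where $\cP_\m$ is the irreducible $L_0$-module generated by $\Delta_\m$. Its highest restricted weight is $\m$ and its lowest is $(m_r,\dots,m_1)$, in the normalization where $\chi$ has weight $(1,\dots,1)$ \cite[Chapter XI]{FK}. We write $[p]_\m$ for the component of $p$ in $\cP_\m$.

(P2) The products $v^*p$, for $v\in V$ and $p\in\cP_\m$, span $\bigoplus_b\cP_{\m\cup b}$, where $b$ runs over all boxes that can be added to $\m$ (see \cite{Ru,Up}).

(P3) If $p$ is a partial derivative of $\Delta$ of any order, then $\Delta(x)p(x^{-1})$ and $\Delta^{1-s}p(\partial)\Delta^s$ are polynomials \cite[Proposition XI.5.1]{FK}.

(P4) Define $\cI_\lambda:C^\infty(-\Omega)\to C^\infty(\Omega)$ by $\cI_\lambda f(x)=\Delta(x)^{-\lambda}f(-x^{-1})$. Then
\begin{align}
p(\partial)\Delta^{-\lambda}&=(\lambda)_\m\,\cI_\lambda p\qquad(p\in\cP_\m),\label{L1}\\
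\Delta_\m(\partial)\,\cI_\lambda\Delta_\n&=\prod_{i=1}^r\big(\lambda+n_i-(i-1)\tfrac d2\big)_{m_i}\ \cI_\lambda\Delta_{\m+\n},\label{L2}\\
\Delta(\partial)^j\Delta_\n&=\prod_{i=1}^r\big(n_i-j+1+(r-i)\tfrac d2\big)_j\ \Delta^{-j}\Delta_\n.\label{L3}
\end{align}
The first two formulas follow by differentiating the Laplace transforms in \cite[Lemma XI.2.3 and Proposition VII.1.2]{FK}. The third, valid on $\Omega$ for all $\n\in\C^r$, is \cite[Proposition VII.1.6]{FK}.

\subsection{The action of $\bar{\mathfrak n}$}
Since $D\imath(x)=P(x)^{-1}$ and $\partial_v\Delta=(v,x^{-1})\Delta$, the bijection $\cI_\lambda$ satisfies
\begin{equation}\label{inv}
\partial_v\,\cI_\lambda=\cI_\lambda Y_v^\lambda,\qquad Y_v^\lambda\,\cI_\lambda=\cI_\lambda\partial_v .
\end{equation}
Both parts of the next lemma are classical. The first is essentially in \cite{FK90}, and the second is the generalized lemma of Bol.

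\begin{lemma}\label{classical}
{\rm(i)} For $p\in\cP_\m$ one has $Y_v^\lambda p=\sum_b(\lambda+z(b))\,[v^*p]_{\m\cup b}$.

{\rm(ii)} For $j\in\N$, the operator $\Delta(\partial)^j$ intertwines $d\pi_{\frac nr-j}$ and $d\pi_{\frac nr+j}$.
\end{lemma}

\begin{proof}
Applying $\partial_v$ to \eqref{L1} gives $(\lambda)_\m Y_v^\lambda p=\sum_\n(\lambda)_\n[v^*p]_\n$. By (P2) this proves (i) for generic $\lambda$, hence for all $\lambda$.

Let $\lambda=\frac nr-j$. By \eqref{L2} and \eqref{L3}, the identity $\Delta(\partial)^j\cI_\lambda=\cI_{\lambda+2j}\Delta(\partial)^j$ holds on each $\Delta_\n$, hence on $\cP$ by $L_0$-equivariance. With \eqref{inv} it yields $\Delta(\partial)^jY_v^\lambda=Y_v^{\lambda+2j}\Delta(\partial)^j$. Covariance under $\mathfrak n\oplus\mathfrak l$ is clear.
\end{proof}

\section{Construction of the operator $D_0$}\label{S2}

\subsection{Four elementary operators}
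Put $\delta=\Delta(x-y)$, $s=\lambda-\frac nr+1$ and $t=\mu-\frac nr+1$. Let $M$ be the multiplication by $\delta$ and, for $x-y\in\Omega$, let
\[
A_\lambda=\delta^{1-s}\circ\Delta(\partial_x)\circ\delta^s,\qquad
A'_\mu=\delta^{1-t}\circ\Delta(\partial_y)\circ\delta^t .
\]
By Leibniz's rule and (P3), these operators have polynomial coefficients. In rank two they are of the kind known as weight-shifting operators \cite{KKS}.

Let $E\mapsto E^\dagger$ be the anti-isomorphism of Weyl algebras which sends $x,y,\partial_x,\partial_y$ to $\partial_\xi,\partial_\zeta,\xi,\zeta$. Thus $E$ and $E^\dagger$ have the same effect on $e^{(x,\xi)+(y,\zeta)}$. Define $F_{\lambda,\mu}$ by
\begin{equation}\label{defF}
F_{\lambda,\mu}^\dagger=\Delta(\xi)^{1-s}\Delta(\zeta)^{1-t}\circ\Delta(\partial_\xi-\partial_\zeta)\circ\Delta(\xi)^s\Delta(\zeta)^t .
\end{equation}
The right-hand side is the operator $D_{s,t}$ of the main identity of \cite{BCK}, whose coefficients are polynomial in $\xi,\zeta,s,t$. Its transpose is $\pm D_{1-s,1-t}$. Hence $F_{\lambda,\mu}$ is the source operator of \cite{BCK}, up to a non-zero factor independent of $(\lambda,\mu)$ (compare \cite{C2}).

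\begin{proposition}\label{four}
Each of these operators lies in $\cD(\lambda,\mu;\lambda+k,\mu+l)$, with the following shift and principal symbol:
\[
\begin{array}{c|cccc}
&M&A_\lambda&A'_\mu&F_{\lambda,\mu}\\ \hline
(k,l)&(-1,-1)&(1,-1)&(-1,1)&(1,1)\\
\text{symbol}&\delta&\delta\Delta(\xi)&\delta\Delta(\zeta)&\delta\Delta(\xi)\Delta(\zeta)
\end{array}
\]
\end{proposition}

\begin{proof}
By \eqref{hua}, multiplication by $\delta^s$ is $\g$-covariant with shift $(-s,-s)$. This settles $M$. Since $\lambda-s=\frac nr-1$, Lemma~\ref{classical}(ii) with $j=1$ then settles $A_\lambda$, and likewise $A'_\mu$.

The covariance of $F_{\lambda,\mu}$ is proved in \cite{BCK}. Here is an algebraic argument. If $\lambda=\frac nr-i$ and $\mu=\frac nr-j$ with $i,j$ positive integers, then \eqref{defF} reads
\[
\Delta(\partial_x)^{i-1}\Delta(\partial_y)^{j-1}\circ F_{\lambda,\mu}=M\circ\Delta(\partial_x)^i\Delta(\partial_y)^j .
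\]
All factors other than $F_{\lambda,\mu}$ are covariant, and the Weyl algebra has no zero divisors. So $F_{\lambda,\mu}$ is covariant for these parameters, which are Zariski dense in $\C^2$.

Finally, $F^\dagger_{\lambda,\mu}$ raises degrees by $r$, so its terms of order $j\le r$ have coefficients of degree $r+j$. The part with $j=r$ is $\Delta(\xi)\Delta(\zeta)\Delta(\partial_\xi-\partial_\zeta)$, which gives the last symbol. The other symbols are evident.
\end{proof}

\subsection{The generator}
Assume that $k=\lambda'-\lambda$ and $l=\mu'-\mu$ are integers of the same parity, and put
\[
c_0=\max\{\rho(\lambda,\lambda'),\rho(\mu,\mu')\}.
\]
If $(\lambda,\lambda')$ is special, first apply $\Delta(\partial_x)^{\frac nr-\lambda}$, which replaces $\lambda$ by $\frac{2n}r-\lambda$. Do the same in $y$ if $(\mu,\mu')$ is special. The remaining shifts have absolute values $\rho(\lambda,\lambda')$ and $\rho(\mu,\mu')$, both congruent to $k$ modulo $2$. They can therefore be achieved in exactly $c_0$ steps $(\pm1,\pm1)$, that is, by $c_0$ operators from Proposition~\ref{four}. Let $D_0\in\cD(\lambda,\mu;\lambda',\mu')$ be the whole product.

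In each factor, the shift of $\lambda$ is twice the exponent of $\Delta(\xi)$ in the symbol minus that of $\delta$, and similarly for $\mu$. So the principal symbol of $D_0$ is
\begin{equation}\label{symb0}
\sigma(D_0)=\delta^{c_0}\Delta(\xi)^{\frac{c_0+k}2}\Delta(\zeta)^{\frac{c_0+l}2}.
\end{equation}
Theorem~\ref{infD} will show that $D_0$ is independent of the choice of steps.

\section{Covariant differential operators on $V\times V$}\label{S3}

Let $\mathcal W_{\lambda,\lambda'}$ be the Weyl algebra of $V$ with the $\g$-action
\[
X\cdot E=d\pi_{\lambda'}(X)E-E\,d\pi_\lambda(X).
\]
This action preserves the filtration by order. The associated graded module $\cS_k$, where $k=\lambda'-\lambda$, is the space of polynomials in $(x,\xi)$, with the action derived from
\[
(g^{-1}\cdot\sigma)(x,\xi)=a(g,x)^{-k}\sigma\big(gx,{}^tDg(x)^{-1}\xi\big).
\]
Multiplication $\cS_k\times\cS_{k'}\to\cS_{k+k'}$ is equivariant and $\Delta(\xi)\in\cS_2$ is invariant. Hence the multiples of a given power of $\Delta(\xi)$ form a submodule of $\cS_k$. Moreover
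\[
\cD(\lambda,\mu;\lambda',\mu')=(\mathcal W_{\lambda,\lambda'}\otimes\mathcal W_{\mu,\mu'})^\g .
\]
We shall use two elementary facts. A finite-dimensional $\g$-module is semisimple and is generated by its $\mathfrak n$-invariants. If $\sum u_i\otimes u_i'$ is an invariant tensor and the $u'_i$ are linearly independent, then the $u_i$ span a finite-dimensional submodule.

\subsection{Invariant symbols}
By (P3), the formula
\[
\Delta(w)\Delta(w^{-1}+T\xi)=\sum_{j=0}^re_j(\xi,w)T^j
\]
defines polynomials $e_j$ of bidegree $(j,j)$. They are invariant under $(\xi,w)\mapsto({}^t\ell^{-1}\xi,\ell w)$ for all $\ell\in\Str(\V)$. We regard them as symbols by putting $w=P(x-y)\zeta$. By \eqref{hua} they are then invariant elements of $\cS_0\otimes\cS_0$, and $e_r=\delta^2\Delta(\xi)\Delta(\zeta)$.

When $x-y$, $\xi$, $\zeta$ are diagonal in the Jordan frame, with entries $u_i,\xi_i,\zeta_i$, the $e_j$ are the elementary symmetric functions of the products $u_i^2\xi_i\zeta_i$. In particular $e_1,\dots,e_r$ are algebraically independent.

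\begin{lemma}\label{symbols}
Let $k,l\in\C$ and let $\sigma\ne0$ be an invariant element of $\cS_k\otimes\cS_l$. Then
\begin{equation}\label{shape}
\sigma=\delta^c\Delta(\xi)^{\frac{c+k}2}\Delta(\zeta)^{\frac{c+l}2}\phi(e_1,\dots,e_r),
\end{equation}
where $\phi$ is a polynomial, the three exponents belong to $\N$, and no higher power of $\Delta(\xi)$ or of $\Delta(\zeta)$ divides $\sigma$.
\end{lemma}

\begin{proof}
For $x-y\in\Omega$ put $\tau(x,y;\xi,w)=\delta^l\sigma(x,y;\xi,P(x-y)^{-1}w)$. By \eqref{hua}, for $g$ near the identity,
\[
\tau\big(gx,gy;{}^tDg(x)^{-1}\xi,Dg(x)w\big)=a(g,x)^{k-l}\tau(x,y;\xi,w).
\]
Translations allow us to take $x=0$. At that point the vector field $P(x)v$ vanishes to second order and $v^*$ vanishes. So invariance under $\bar{\mathfrak n}$ says that the derivative of $\tau(0,y;\xi,w)$ in $y$ along $P(y)v$ is zero for every $v$. As $P(y)$ is invertible, $\tau$ is a polynomial in $(\xi,w)$ alone.

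The function $\Delta(w)^{(k-l)/2}\tau(\xi,w)$ on $V\times\Omega$ is $L_0$-invariant. At $w=\mathbf 1$ it is a polynomial in $\xi$ invariant under the identity component of the automorphism group of $V$. By the spectral theorem it is a polynomial in the $e_j(\xi,\mathbf 1)$. Write this polynomial as $e_r^m\phi$, with $\phi$ not divisible by $e_r$. Since $L_0$ is transitive on $\Omega$ and $\Delta(w)=\delta^2\Delta(\zeta)$, we obtain \eqref{shape} with $c=2m-k$, for $x-y\in\Omega$ and $\zeta\in\Omega$.

Now restrict to diagonal elements. There $\phi(e_1,\dots,e_r)$ is a polynomial in the $u_i^2\xi_i\zeta_i$ which is not divisible by the last of them. The three exponents are therefore the exact orders of vanishing of the restricted polynomial $\sigma$ along $u_r=0$, $\xi_r=0$ and $\zeta_r=0$. The remaining assertions follow.
\end{proof}

\begin{lemma}\label{lift}
For all $\lambda,\mu\in\C$ and $1\le j\le r$ there is $Z_j\in\cZ(\lambda,\mu)$ with principal symbol $e_j$.
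\end{lemma}

\begin{proof}
The algebra $\mathcal A_\lambda$ generated by $d\pi_\lambda(\g)$ is a locally finite submodule of $\mathcal W_{\lambda,\lambda}$, and it contains every operator with constant coefficients. So $\operatorname{gr}\mathcal A_\lambda$ contains all $\mathfrak n$-invariants of $\cS_0$, and hence all finite-dimensional submodules of $\cS_0$. Being invariant, $e_j$ lies in the tensor product of two such submodules. It is thus the principal symbol of an element of $\mathcal A_\lambda\otimes\mathcal A_\mu$. This module is semisimple, so the element can be chosen invariant.
\end{proof}

\subsection{A divisibility property}

\begin{lemma}\label{div}
Let $k=\lambda'-\lambda\in\mathbb Z$ and let $U$ be a finite-dimensional submodule of $\mathcal W_{\lambda,\lambda'}$. Then the principal symbol of every element of $U$ is divisible by $\Delta(\xi)^{\frac12(k+\rho(\lambda,\lambda'))}$.
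\end{lemma}

\begin{proof}
The exponent is zero if $k\le0$, so let $k>0$. The module $\operatorname{gr}U$ is generated by its $\mathfrak n$-invariants, and these lift to $\mathfrak n$-invariants of $U$. The latter have constant coefficients and form an $\mathfrak l$-module, hence a sum of spaces $\{p(\partial):p\in\cP_\m\}$. As $\Delta^{m_r}$ divides every element of $\cP_\m$, it suffices to prove that
\begin{equation}\label{goal}
E:=\Delta_\m(\partial)\in U\quad\Longrightarrow\quad m_r\ge\tfrac12(k+\rho(\lambda,\lambda')).
\end{equation}
Since $\rho(\lambda,\lambda')\le k$, we may assume that $m_r<k$.

Let $\n$ be a partition. By \eqref{inv}, every sufficiently long product of operators $Y_v^\lambda$ kills $\cI_\lambda\Delta_\n$. Since $\bar{\mathfrak n}$ acts nilpotently on $U$, every sufficiently long product of operators $Y_v^{\lambda'}$ kills $E\,\cI_\lambda\Delta_\n$. By \eqref{inv} again, $\cI_{\lambda'}^{-1}E\,\cI_\lambda\Delta_\n$ is a polynomial. According to \eqref{L2}, it equals
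\[
\pm\prod_{i=1}^r\big(\lambda+n_i-(i-1)\tfrac d2\big)_{m_i}\ \Delta^{-k}\Delta_{\m+\n}.
\]
If $n_r<k-m_r$, the function $\Delta^{-k}\Delta_{\m+\n}$ is not a polynomial, so the product in front of it is zero. Taking $n_1,\dots,n_{r-1}$ large, we get
\[
\big(\lambda-\tfrac nr+1+n_r\big)_{m_r}=0\qquad\text{for }0\le n_r\le k-m_r-1 .
\]
The value $n_r=0$ gives $\frac nr-\lambda\in\{1,\dots,m_r\}$, and the value $n_r=k-m_r-1$ gives $\lambda'-\frac nr\in\{1,\dots,m_r\}$. Hence $(\lambda,\lambda')$ is special and
\[
m_r\ge\max\{\tfrac nr-\lambda,\ \lambda'-\tfrac nr\}=\tfrac12(k+\rho(\lambda,\lambda')),
\]
which proves \eqref{goal}.
\end{proof}

\subsection{The infinitesimal classification}

\begin{theorem}\label{infD}
The space $\cD(\lambda,\mu;\lambda',\mu')$ is zero unless $k=\lambda'-\lambda$ and $l=\mu'-\mu$ are integers of the same parity. In that case the operators
\[
D_0Z_1^{i_1}\cdots Z_r^{i_r},\qquad(i_1,\dots,i_r)\in\N^r,
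\]
form a basis, and $Z\mapsto D_0Z$ is a bijection from $\cZ(\lambda,\mu)$ onto this space.
\end{theorem}

\begin{proof}
Let $D\neq0$ be covariant. Its principal symbol is invariant, hence of the form \eqref{shape}. In particular $k$ and $l$ are integers congruent to $c$ modulo $2$.

Write $D=\sum D_i\otimes D_i'$, with both families linearly independent. The $D_i$ span a finite-dimensional submodule of $\mathcal W_{\lambda,\lambda'}$. Choosing a basis of it adapted to the filtration by order, we may assume that the $\sigma(D_i)$ are linearly independent. No cancellation can then occur, and $\sigma(D)$ is the sum of the products $\sigma(D_i)\otimes\sigma(D_i')$ of maximal total order. By Lemma~\ref{div} it is divisible by $\Delta(\xi)^{(k+\rho(\lambda,\lambda'))/2}$, so Lemma~\ref{symbols} gives $c\ge\rho(\lambda,\lambda')$. Symmetrically $c\ge\rho(\mu,\mu')$. Thus $c-c_0\in2\N$, and by \eqref{symb0}
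\[
\sigma(D)=\sigma(D_0)\,e_r^{(c-c_0)/2}\phi(e_1,\dots,e_r).
\]
By Lemma~\ref{lift} we can lower the order of $D$ by subtracting a combination of the operators $D_0Z_1^{i_1}\cdots Z_r^{i_r}$. By induction these operators span the space. They are linearly independent because their principal symbols are. The case $k=l=0$, where $D_0=1$, shows that the $Z_1^{i_1}\cdots Z_r^{i_r}$ form a basis of $\cZ(\lambda,\mu)$, whence the last assertion.
\end{proof}

\section{Covariant bi-differential operators}\label{S4}

\subsection{A two-term recurrence}
A bi-differential operator $B$ with constant coefficients is determined by the bilinear form $\Phi(p,q)=B(p\otimes q)(0)$ on $\cP$. The family of defects $B\circ d(\pi_\lambda\otimes\pi_\mu)(X)-d\pi_\nu(X)\circ B$, $X\in\g$, is stable under conjugation by translations. So covariance may be tested at the origin. With $N=\frac12(\nu-\lambda-\mu)$, it follows that $B\in\cB(\lambda,\mu;\nu)$ if and only if
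\begin{align}
\Phi(p\circ\ell,q\circ\ell)&=\chi(\ell)^N\Phi(p,q)&&(\ell\in L_0),\label{cL}\\
\Phi(Y_v^\lambda p,q)+\Phi(p,Y_v^\mu q)&=0&&(v\in V).\label{cY}
\end{align}

For $N\in\N$ let $R$ be the rectangular partition $(N,\dots,N)$. For $\m\subset R$ and $b=(i,j)\in R$ put
\[
\m^*=(N-m_r,\dots,N-m_1),\qquad b^*=(r-1-i,N-1-j).
\]
Then $\m^*=\{b^*:b\in R\setminus\m\}$ and $z(b)+z(b^*)=N-\frac nr$. Let
\[
\omega(p,q)=\big(p(\partial)q(-\partial)\Delta^N\big)(0)
\]
be the form attached to $\res\circ\Delta(\partial_x-\partial_y)^N$.

\begin{proposition}\label{rec}
The space $\cB(\lambda,\mu;\lambda+\mu+2N)$ is zero unless $N\in\N$. If $N\in\N$, it consists exactly of the operators with forms $\Phi(p,q)=\sum_{\m\subset R}u_\m\,\omega([p]_\m,q)$, where the numbers $u_\m$ satisfy
\begin{equation}\label{R}
(\lambda+z(b))\,u_{\m\cup b}=(\mu+z(b^*))\,u_\m
\end{equation}
for every $\m\subset R$ and every box $b\in R$ that can be added to $\m$. The $u_\m$ are uniquely determined by $\Phi$.
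\end{proposition}

\begin{proof}
By (P1) and Schur's lemma, a form satisfying \eqref{cL} vanishes on $\cP_\m\times\cP_\n$ unless $m_i+n_{r+1-i}=N$ for all $i$. This requires $N\in\N$, $\m\subset R$ and $\n=\m^*$, and on such a block the form is unique up to a scalar.

The form $\omega$ satisfies \eqref{cL}. It is non-zero on each of these blocks: for $0\ne p\in\cP_\m$, formula \eqref{L1} gives $p(\partial)\Delta^N=(-N)_\m\cI_{-N}p\ne0$, because $z(b)<N$ on $R$. Hence \eqref{cL} is equivalent to the stated expression for $\Phi$, with unique coefficients $u_\m$.

Let $p\in\cP_\m$ and $q\in\cP_\n$. By Lemma~\ref{classical}(i), both terms of \eqref{cY} vanish unless $\n=(\m\cup b)^*$ for a box $b$ as in the statement. In that case $\m^*=\n\cup b^*$. Since $\omega(p,v^*q)=-\omega(v^*p,q)$, the left-hand side of \eqref{cY} is
\[
\big[(\lambda+z(b))u_{\m\cup b}-(\mu+z(b^*))u_\m\big]\,\omega(v^*p,q).
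\]
By (P2) the last factor is not identically zero. So \eqref{cY} is equivalent to \eqref{R}.
\end{proof}

The next expansion is a form of the formula of Peng and Zhang \cite{PZ}.

\begin{lemma}\label{U}
The operator $(-1)^{rN}B^{(N)}_{\lambda,\mu}$ corresponds to the solution
\[
U_\m(\lambda,\mu)=\prod_{b\in R\setminus\m}(\lambda+z(b))\prod_{b\in\m}(\mu+z(b^*)).
\]
\end{lemma}

\begin{proof}
Clearly $U$ solves \eqref{R}. By \eqref{defF}, the symbol of $B^{(N)}_{\lambda,\mu}$ is
\begin{multline*}
F^\dagger_{\lambda,\mu}\cdots F^\dagger_{\lambda+N-1,\mu+N-1}1\\
=\Delta(\xi)^{\frac nr-\lambda}\Delta(\zeta)^{\frac nr-\mu}\Delta(\partial_\xi-\partial_\zeta)^N\big(\Delta(\xi)^{\lambda-\frac nr+N}\Delta(\zeta)^{\mu-\frac nr+N}\big),
\end{multline*}
which is the Rodrigues formula of \cite{C2}. Its part of degree zero in $\xi$ arises when all derivatives fall on $\xi$, and equals $(\lambda)_R\Delta(\zeta)^N$ by \eqref{L3}. So the two solutions have the same value $(\lambda)_R$ at $\m=\emptyset$. If $(\lambda)_R\ne0$, a solution of \eqref{R} is determined by this value. The general case follows by continuity.
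\end{proof}

\subsection{Solution of the recurrence}
Fix $(\lambda,\mu)$ and let
\[
S=\{b\in R:\lambda+z(b)=0\},\qquad S'=\{b\in R:\mu+z(b^*)=0\}.
\]
The function $z$ takes the same value at two points of $\mathbb Z^2$ exactly when they differ by an integer multiple of $\gamma=(\theta,\theta\frac d2)$. Hence $S=\{\alpha_1<\dots<\alpha_t\}$ and $S'=\{\beta_1<\beta_2<\cdots\}$ are arithmetic progressions of step $\gamma$, possibly empty. Let $h$ be the number of indices $j$ with $\beta_j\le\alpha_t$, and $h=0$ if $t=0$. Then
\begin{equation}\label{order}
\beta_j\le\alpha_i\iff j\le h-t+i .
\end{equation}
Indeed, the left side means that $\beta_j+(t-i)\gamma\le\alpha_t$, and this point then lies in $R$ and equals $\beta_{j+t-i}$. Moreover $h\le t$: if $h\ge1$, then $\beta_1\le\alpha_t-(h-1)\gamma$, so the latter point lies in $S$.

\begin{theorem}\label{infB}
The family $B^{(N)}$ vanishes to order exactly $h$ at $(\lambda,\mu)$, and its $h+1$ partial derivatives of order $h$ form a basis of $\cB(\lambda,\mu;\lambda+\mu+2N)$.
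\end{theorem}

\begin{proof}
For $1\le i\le t$ let $R_i$ be the rectangular partition $\{b\in R:b\le\alpha_i\}$, and let $R_0=\emptyset$. By \eqref{order}, $R_i$ contains $i$ boxes of $S$ and $\max(0,h-t+i)$ boxes of $S'$.

We first bound the dimension by $h+1$. It suffices to show that a solution $u$ of \eqref{R} which vanishes at $R_{t-h},\dots,R_t$ is zero. Suppose not, and let $\m$ be minimal with $u_\m\ne0$. If $b$ is a maximal box of $\m$, then $u_{\m\setminus b}=0$, and \eqref{R} forces $b\in S$. As $S$ is totally ordered, $\m$ has at most one maximal box. So $\m=R_i$ for some $i$, and necessarily $i<t-h$.

It follows that $R_{i+1}$ contains no box of $S'$. Pass from $R_i$ to $R_{i+1}$ by adding one box at a time. At each step the coefficient on the right of \eqref{R} is non-zero, so by induction both sides of \eqref{R} are non-zero. But the last box added is $\alpha_{i+1}$, for which the left side vanishes. This contradiction proves the bound.

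Next let $\m\subset R$ contain exactly $i$ boxes of $S$, so that $\m\supset R_i$. Then $U_\m$ is the product of a polynomial in $\lambda$ vanishing to order $t-i$ and of a polynomial in $\mu$ vanishing to order $|\m\cap S'|\ge h-t+i$. So all derivatives of $U$ of order less than $h$ vanish at $(\lambda,\mu)$. Differentiating \eqref{R} then shows that the derivatives of order $h$ are solutions.

For $\m=R_{t-h+j}$ with $0\le j\le h$, the two orders of vanishing are exactly $h-j$ and $j$. Hence $\partial_\lambda^{h-j'}\partial_\mu^{j'}U_\m\ne0$ if and only if $j'=j$. The $h+1$ derivatives are therefore linearly independent, and we conclude by Proposition~\ref{rec} and Lemma~\ref{U}.
\end{proof}

\subsection{The order of vanishing}

\begin{proposition}\label{h}
One has $h=h_N(\lambda,\mu)$.
\end{proposition}

\begin{proof}
We count the pairs $(\alpha,\beta)\in S\times S'$ with $\beta\le\alpha$. By \eqref{order} there are $\frac12h(h+1)$ of them.

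To such a pair attach the points $\alpha^*$, $\beta$, $\alpha-\beta$ of $\N^2$. Their sum is $(r-1,N-1)$, and $z$ takes on them the values $s_1,s_2,s_3$. Any three points of $\N^2$ with these properties arise from a unique pair. Write them as $(p_i,s_i+p_i\frac d2)$, and note that
\begin{equation}\label{sum}
s_1+s_2+s_3=N-1-(r-1)\tfrac d2 .
\end{equation}
The pairs thus correspond to the triples $(p_1,p_2,p_3)\in\N^3$ of sum $r-1$ such that $s_i+p_i\frac d2\in\N$, that is, such that $p_i\in\kappa(s_i)+\theta\N$.

There is no such triple if some $\kappa(s_i)$ is infinite. Otherwise \eqref{sum} shows that $m=(r-1-\sum\kappa(s_i))/\theta$ is an integer. The number of triples is then $\frac12(m+1)(m+2)$ if $m\ge0$, and zero if $m<0$. Hence $h=\max(0,m+1)$.
\end{proof}

\begin{remark}
By the localness theorem of \cite{KP}, a continuous intertwining operator $\mathcal O_\lambda\widehat\otimes\mathcal O_\mu\to\mathcal O_{\lambda+\mu+2N}$ between the spaces of holomorphic functions on the tube domain $V+\sqrt{-1}\,\Omega$ is bi-differential. So the space of such operators, which is the one estimated from below in \cite[Section 8]{Na}, has dimension exactly $h_N(\lambda,\mu)+1$.
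\end{remark}

\section{The global covariance property}\label{S5}

Now let $V$ be any simple real Jordan algebra, and $G_0$ the identity component of $G$. If $n_{\mathbf 1}$ is the translation by the unit, then $\imath=n_{\mathbf 1}(\imath n_{\mathbf 1}\imath^{-1})n_{\mathbf 1}$ as rational maps. Hence $G$ is generated by $G_0$ and $L$.

The charts $V\subset\X$ and $V\times V\subset\X\times\X$ are dense, and their $G$-translates cover $\X$ and $\X\times\X$. Indeed, the elements of $G$ which move a given point into $V$ form a dense open set. So a covariant operator on the compact space is the same thing as an operator in the chart which satisfies the covariance relation for each $g\in G$ wherever $g$ is defined.

\subsection{Proof of Theorems \ref{T1} and \ref{T2} in types I, II and III}
Condition (i) of Theorem~\ref{T1} is necessary by Theorem~\ref{infD}. Assume it, and first let $\varepsilon'=(-1)^k\varepsilon$ and $\eta'=(-1)^l\eta$. Then $u^{\lambda',\varepsilon'}=u^ku^{\lambda,\varepsilon}$ for $u\in\mathbb R^*$, and similarly for $\mu$. Consequently
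\[
g\cdot D=(\pi_{\lambda',\varepsilon'}\otimes\pi_{\mu',\eta'})(g)\circ D\circ(\pi_{\lambda,\varepsilon}\otimes\pi_{\mu,\eta})(g)^{-1}
\]
defines an action of $G$ on differential operators with rational coefficients.

An element of $\cD=\cD(\lambda,\mu;\lambda',\mu')$ is fixed by a neighbourhood of the identity, hence by $G_0$. The group $L$ acts on $\cD$ through the finite group $L/L_0$, and it fixes every symbol \eqref{shape}. A finite group acting trivially on $\operatorname{gr}\cD$ acts trivially on $\cD$. Thus the $G$-covariant operators are exactly the elements of $\cD$, and Theorem~\ref{infD} describes them. The order of $D_0$ is given by \eqref{symb0}.

It remains to consider other signs. The non-trivial element of $G$ lying over the identity acts in $\pi_{\lambda,\varepsilon}$ by the scalar $\varepsilon$, so $\varepsilon'\eta'=\varepsilon\eta$ is necessary. The only possibility left is to reverse both $\varepsilon'$ and $\eta'$, which multiplies $g^{-1}\cdot D$ by the sign of $a(g,x)a(g,y)$. In types I and II, $\det$ takes both signs. Covariance under $\imath$ then gives $D=-D$ on an open set, so $D=0$. In type III, $\det\ge0$. By the cocycle relation each $a(g,\cdot)$ has constant sign, and the reversal changes nothing. This proves Theorem~\ref{T1}.

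For bi-differential operators, the same central element forces $\varepsilon'=\varepsilon\eta$. With this sign, the elements of $\cB(\lambda,\mu;\lambda+\mu+2N)$ are $G_0$-covariant, as above. By the Rodrigues formula, the form attached to $B^{(N)}_{\lambda,\mu}$ satisfies \eqref{cL} for every $\ell\in\Str(\V)$. This condition does not involve $(\lambda,\mu)$, so it passes to the derivatives of $B^{(N)}$, which are therefore $G$-covariant. Theorem~\ref{T2} now follows from Proposition~\ref{rec}, Theorem~\ref{infB} and Proposition~\ref{h}. \qed

\subsection{Proof of Theorems \ref{T1} and \ref{T2} in type IV}
Here $V=\V$ and $\det=\Delta\overline\Delta\ge0$, so the signs behave as in type III. Use linear coordinates on $\V$ which are real on a euclidean real form. The Weyl algebra of $V$ is the tensor product of its holomorphic and antiholomorphic parts. The complexification of $\g$ is the sum of two simple ideals, each acting on one factor, with the same parameters. Hence the spaces of $\g$-covariant operators are $\cD\otimes\cD$ and $\cB\otimes\cB$, where $\cD$ and $\cB$ are the spaces computed in Sections~\ref{S3} and~\ref{S4}.

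The group $\Str(\V)$ is transitive on invertible elements, and an element of $\Str(V)$ fixing the unit is an automorphism of the real algebra $V$. Such an automorphism preserves the centre $\C\mathbf 1$, so it is linear or antilinear. Thus $\Str(V)$ is generated by $\Str(\V)$ and the complex conjugation. The former fixes every element of $\cD\otimes\cD$ and $\cB\otimes\cB$, by the arguments of the previous subsection. The latter exchanges the two factors.

The $G$-covariant operators are therefore the symmetric tensors. For differential operators these form the space $(D_0\otimes D_0)\circ S^2\cZ(\lambda,\mu)$, which is Theorem~\ref{T1} with generator $D_0\otimes D_0$. For $k=l=1$ this generator is the source operator of \cite{BCK} in type IV. For bi-differential operators we obtain $S^2\cB$. It has dimension $\frac12(h+1)(h+2)$, with a basis of symmetrized products of the operators of Theorem~\ref{infB}. \qed

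\section{The case of $\mathbb R^{p,q}$}\label{S6}

Let $V=\mathbb R^{p,q}$ with $n=p+q\ge3$, so that $r=2$ and $d=n-2$. Let $Q$ be the quadratic form and $\Box$ the associated Laplacian. Up to a constant factor,
\[
A_\lambda=Q(x-y)\,\Box_x+4\big(\lambda-\tfrac n2+1\big)\Big(\lambda+\sum_{j=1}^n(x_j-y_j)\frac{\partial}{\partial x_j}\Big).
\]
For $k=l=N$, the generator $D_0$ is the $N$-fold product of source operators, of order $4N$, unless $\frac n2-\lambda$ and $\frac n2-\mu$ both lie in $\{1,\dots,N-1\}$. In the latter case its order is strictly smaller. For instance, if $N=2$ and $\lambda=\mu=\frac n2-1$, then $D_0$ is a multiple of $\Box_x\Box_y$.

The space of covariant bi-differential operators of order $2N$ has dimension
\begin{itemize}
\item[$-$] three, if $s_1,s_2,s_3\in\N$, which requires $n$ even and $2N\ge n$;
\item[$-$] two, if exactly two of the $s_i$ lie in $\N$ and their sum is less than $N$;
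\item[$-$] one, in all other cases.
\end{itemize}
For $2N=n$ and $\lambda=\mu=0$, a basis is given by $\Box^N(f_1f_2)$, $(\Box^Nf_1)f_2$ and $f_1\Box^Nf_2$, in agreement with the three-dimensional case of \cite{CLY}.

\end{document}
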